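# Locally private online change point detection with a lifetime privacy budget

Claude

*Autonomous unpublished manuscript*

## Abstract

We study online change point detection when the same $n$ users report for $T$ periods, and everything a user ever sends must jointly be $\alpha$-locally differentially private. This guarantee does not weaken with time or under temporal dependence. We determine the optimal detection delay over all fully interactive protocols, for a class of streams that includes independent and Markov data. There is an explicit constant $c_\alpha$ such that the delay is $T^{1-s+o(1)}$ when $nc_\alpha\sim s\log T$ with $s<1$. Above this threshold, when $n=T^{a+o(1)}$ with $0\le a<1$, the delay is asymptotic to
$$
\log T\cdot\sup_{1<\lambda\le2}\frac1{R_\lambda}\Big\{1-\frac{a\lambda}{2(\lambda-1)}\Big\},
$$
where $R_\lambda$ is the Rényi divergence rate between the post- and pre-change laws. Non-interactive protocols attain these delays with at most one bit per user per period. For independent or Markov data they need to know neither law. For streams with arbitrary temporal dependence, we give a finite-sample characterisation of the detectable changes, up to a logarithmic factor in $n$ and a factor of two in the delay.

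## 1 Introduction

An online change point procedure watches data as they arrive and raises an alarm soon after their distribution changes. For a single stream, the best possible delay is the logarithm of the time scale divided by a Kullback–Leibler divergence (Lorden, 1971; Lai, 1998). Many streams now come from personal devices and are collected under local differential privacy (LDP), so that only randomised reports leave the device.

Berrett and Yu (2021) began the study of change detection under LDP. They gave each observation its own privacy budget, which suits a setting where every observation comes from a new person. They left open how to obtain valid privacy for temporally dependent data, since repeated reports then reveal more and more. The same difficulty affects deployed systems that query one population every day (Tang et al., 2017; Joseph et al., 2018).

A remedy is to give each user one budget for her entire stream. This raises two questions:

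- for how long a fixed panel of users can be monitored on such a budget;
- and how quickly a change can then be detected.

Suppose that user $i\in\{1,\dots,n\}$ holds a stream $X_i=(X_{i,1},X_{i,2},\dots)$ with values in a standard Borel space $\mathcal X$. A *protocol* publishes a fixed finite number of messages in each period $t\le T$. Each message is either public randomness or is sent by a user who is selected using the earlier messages.

Messages lie in standard Borel spaces. Given all the data and the earlier messages, a user's message in period $t$ has a jointly measurable density that depends only on those messages and on her first $t$ observations. Users may speak repeatedly and respond to each other, so the model is fully interactive. We call a protocol *non-interactive* if each user's messages depend only on her data, her own earlier messages and an initial public seed.

The protocol is *lifetime $\alpha$-LDP* if its complete transcript $Z$ satisfies
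$$
\mathbb P(Z\in A\mid x_1,\dots,x_i,\dots,x_n)\le e^\alpha\,\mathbb P(Z\in A\mid x_1,\dots,x_i',\dots,x_n)\tag{1}
$$
for all events $A$, all $i$ and all streams $x_1,\dots,x_n,x_i'$. This is user-level privacy. Since (1) compares whole streams, it makes no assumption on the dependence within a stream.

### 1.1 Summary of contributions and related literature

Firstly, we find the optimal delay under (1), including its leading constant and the exact threshold on the panel size below which it becomes polynomial (Theorems 1 and 2). To our knowledge these are the first optimality results for this problem. Work on private change detection has mostly protected single observations, centrally (Cummings et al., 2018; Xie and Zhang, 2025) or locally (Berrett and Yu, 2021; Li et al., 2022; Yadav et al., 2026).

The closest work is Joseph et al. (2018), who track a mean under (1) by letting users vote privately on whether it has changed. Our algorithms use their voting idea. Their accuracy does not improve with $n$, and we show that over long horizons this is unavoidable. Known lower bounds for private selection (Ullman, 2018) correspond to delays of a single period. Kent et al. (2024) study offline estimation under user-level LDP. They show that $n$ users can distinguish only $\exp\{\Theta(n\alpha^2)\}$ parameter values, and that logarithmically many observations per user make sparse estimation feasible. These are order-of-magnitude relatives of our two regimes.

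Secondly, we attain the optimal delay without knowing the pre- or post-change law (Theorem 3). This covers independent data on a general space, including the regression model of Berrett and Yu (2021) with Gaussian noise, and finite Markov chains.

In addition, we treat arbitrary temporal dependence in finite samples (Theorem 4). Every interactive protocol yields a sequence of scores whose squares sum to at most one along every stream, and every such sequence can be released non-interactively. This is an online counterpart of the link between LDP and Hilbert space factorisations found by Edmonds et al. (2020).

Our lower bounds start from the product form of interactive likelihoods (Joseph et al., 2019; Duchi and Rogers, 2019) and a divergence bound in the manner of Duchi et al. (2018). The new step is to track, by martingale arguments, how the budget is spent over time.

## 2 Methodology

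Our procedures have two parts: a privacy mechanism, and a rule that turns each user's local evidence into an alarm.

**The privacy mechanism.** The first mechanism releases, one term at a time, any finite real sequence with $\sum_ky_k^2\le1$. Put $\beta=\frac14\tanh(\alpha/2)$.

**Definition 1** (Graded mechanism). For sign sequences $z$, define $\Lambda_0=1$ and
$$
\Lambda_k(z)=\Lambda_{k-1}(z)+\frac{\beta y_k}{\pi_k}\,z_k\,\mathbf 1\{|\Lambda_{k-1}(z)-1|\le2\beta\},
$$
where $\pi_k$ is the probability that $|\Lambda_{k-1}-1|\le2\beta$ under independent uniform signs. Having released $z_1,\dots,z_{k-1}$, release $z_k\in\{-1,1\}$ with probability $\Lambda_k(z)/\{2\Lambda_{k-1}(z)\}$.

Lemma 7 shows that the whole output is $\alpha$-private and that its $k$th bit has mean $\beta y_k$. Ohrimenko et al. (2022), building on Bun et al. (2018), obtained such a guarantee for sparse sequences in $\{-1,0,1\}$ by a different construction. Data-dependent budgets on sums of squares also appear in Feldman and Zrnic (2021).

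The second mechanism is unary encoding (Erlingsson et al., 2014) with a particular choice of parameters. Let
$$
\ell_\alpha=\frac{1-e^{-\alpha}}\alpha,\qquad c_\alpha=\frac\alpha{e^\alpha-1}-1-\log\frac\alpha{e^\alpha-1},
$$
and define $0<p_0<p_1<1$ by $p_1/p_0=e^\alpha\ell_\alpha$ and $(1-p_1)/(1-p_0)=\ell_\alpha$. The constant $c_\alpha$, which is asymptotic to $\alpha^2/8$ as $\alpha\to0$, is known from the analysis of exponential mechanisms (Dong et al., 2020).

**Definition 2** (Single-vote mechanism). A user votes at no more than one reporting time. She sends a $\mathrm{Ber}(p_1)$ bit at that time and independent $\mathrm{Ber}(p_0)$ bits at all other reporting times.

Relative to independent $\mathrm{Ber}(p_0)$ bits, the output density lies in $[\ell_\alpha,e^\alpha\ell_\alpha]$. Hence this mechanism is also $\alpha$-private.

**The change point detection method.** At time $t$ each user computes an *e-value* $E_t$. This is a nonnegative function of her first $t$ observations with mean at most one when there is no change (see Shin et al., 2024). Small panels use Algorithm 1 and large panels use Algorithm 2.

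> **Algorithm 1** (Single votes). *Input:* a spacing $b\in\mathbb N$ and a level $p_*\in(p_0,p_1)$.
> 1. Publicly draw a uniform residue class modulo $b$. Its members are the reporting times.
> 2. Each user computes $\tau=\min\{t:E_t\ge T\log T\}$. Using Definition 2, she votes at the first reporting time at or after $\tau$.
> 3. Raise the alarm at the first reporting time at which the fraction of ones is at least $p_*$.

Let $W=\lceil(\log T)^{3/2}\rceil$ and $u=\lceil(\log T)^2\rceil$. To *truncate* a sequence is to replace it by zeros from the first term at which its running sum of squares exceeds one.

> **Algorithm 2** (Graded votes). *Input:* an error level $\gamma$.
> 1. Each user computes $S_t=\min\{1,(E_t/T)^{1/2}\}$.
> 2. She truncates the sequence $S_t/\sqrt{W+4}$ and releases it using Definition 1.
> 3. Raise the alarm when the average of the $n$ current bits exceeds $T^{-1/2}+\{2\log(T/\gamma)/n\}^{1/2}$.

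It remains to choose the e-values. Let $P$ be the law of a stream with no change, and $Q_\nu$ its law with a change after time $\nu$. Let $\mathcal F_t$ be generated by the first $t$ observations, and let $L_{\nu,w}=dQ_\nu/dP$ on $\mathcal F_{\nu+w}$. For known laws and a parameter $\lambda\in[1,2]$, we use
$$
E_t=\frac1W\sum_{\max(1,t-W)\le\nu<t}\frac{L_{\nu,t-\nu}^\lambda}{\mathbb E_P(L_{\nu,t-\nu}^\lambda\mid\mathcal F_\nu)}.\tag{2}
$$

For unknown laws we use the two-sample statistic of Gutman (1989). Fix nested finite partitions $\Pi_1,\Pi_2,\dots$ that generate the $\sigma$-field of $\mathcal X$. If $\mathcal X$ is finite, let each be the partition into singletons. Write $V_l$ for the cell of $\Pi_k$ containing the $l$th observation, and put $\mathrm{ML}_k(\nu,t)=\max_{\mathsf m}\prod_{\nu<l\le t}\mathsf m(V_{l-1},V_l)$, where the maximum is over transition matrices. We use
$$
E_t=\frac1W\sum_{k\ge1}\frac{2^{-k}}{(u+1)^{2|\Pi_k|^2}}\sum_{\max(u+1,t-W)\le\nu<t}\frac{\mathrm{ML}_k(\nu-u,\nu)\,\mathrm{ML}_k(\nu,t)}{\mathrm{ML}_k(\nu-u,t)}.\tag{3}
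$$

## 3 Theory

Section 3.1 lists the assumptions and Section 3.2 gives the optimal delay. Section 3.3 treats arbitrary dependence, and Section 3.4 compares the results with weaker forms of privacy.

### 3.1 Assumptions

**Assumption 1** (Setup). The $n$ streams are independent and have a common law. This law is $P$ if there is no change. If there is a change after time $\Delta\ge1$, it is a law $Q_\Delta$ that agrees with $P$ on $\mathcal F_\Delta$.

Assumption 1 is in force throughout, as is $\gamma\in(0,1/4]$. Write $\mathbb P_Q$ for the law of the transcript when every stream has law $Q$. Let $\mathcal D(\alpha,\gamma)$ be the class of lifetime $\alpha$-LDP protocols with an alarm time $\widehat t$, a stopping time of the transcript, such that $\mathbb P_P(\widehat t\le T)\le\gamma$. Such a protocol *has delay $\epsilon$* if
$$
\mathbb P_{Q_\Delta}(\widehat t\le\Delta+\epsilon)\ge1-\gamma\qquad\text{for all }1\le\Delta\le T-\epsilon.
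$$

**Assumption 2** (Rényi rate). The laws do not depend on $T$, and the ratios $L_{\Delta,w}$ exist. There is a differentiable function $\psi$ on an open interval containing $[1,2]$, with $\psi'(1)>0$, such that for each $\lambda$ in that interval,
$$
\sup_\Delta\ \operatorname{ess\,sup}\big|w^{-1}\log\mathbb E_P(L_{\Delta,w}^\lambda\mid\mathcal F_\Delta)-\psi(\lambda)\big|\to0\qquad\text{as }w\to\infty.
$$

The function $\psi$ is convex and $\psi(1)=0$. Hence $R_\lambda=\psi(\lambda)/(\lambda-1)$, with $R_1=\psi'(1)$, is positive, continuous and nondecreasing on $[1,2]$. Two standard models satisfy Assumption 2.

- **(I) Independent data.** Observations have law $F$ up to time $\Delta$ and law $G\ne F$ afterwards, where $G\ll F$ and $\int(dG/dF)^\lambda dF<\infty$ for some $\lambda>2$. Here $\psi(\lambda)=\log\int(dG/dF)^\lambda dF$.
- **(M) Markov data.** The space $\mathcal X$ is finite and the transition matrix changes from $\mathsf p$ to $\mathsf q\ne\mathsf p$, both with positive entries. By the Perron–Frobenius theorem, $e^{\psi(\lambda)}$ is the largest eigenvalue of the matrix with entries $\mathsf q(x,y)^\lambda\mathsf p(x,y)^{1-\lambda}$.

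**Assumption 3** (Panel size). The parameters $\alpha>0$ and $\gamma$ are fixed, $T\to\infty$, and one of the following holds.

- **(S)** $nc_\alpha/\log T\to s\in(0,1)$.
- **(L)** $\liminf nc_\alpha/\log T>1$ and $\log n/\log T\to a\in[0,1]$.

### 3.2 Optimal online change point detection with a lifetime budget

For $a\in[0,1]$, define
$$
\rho(a)=\sup_{1<\lambda\le2}\frac1{R_\lambda}\Big\{1-\frac{a\lambda}{2(\lambda-1)}\Big\}=\sup_{1<\lambda\le2}\frac{\lambda-1-a\lambda/2}{\psi(\lambda)}.
$$

**Theorem 1.** *Let Assumptions 2 and 3 hold, and let $\delta>0$. For all large $T$, Algorithm 1 or Algorithm 2, with the e-values (2) and suitable inputs, belongs to $\mathcal D(\alpha,\gamma)$ and has delay*
$$
T^{1-s+\delta}\ \text{ in case (S)},\qquad\{\rho(a)+\delta\}\log T\ \text{ in case (L)}.
$$

Both algorithms are non-interactive. The next result shows that interaction cannot improve on them.

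**Theorem 2** (Lower bound).

*(i) Suppose that the ratios $L_{\Delta,w}$ exist and that a protocol in $\mathcal D(\alpha,\gamma)$ has integer delay $1\le\epsilon\le T/2$. Then, for every $\lambda\in(1,2]$,*
$$
n(e^\alpha-1)^2\Big(\frac{4\epsilon}T\Big)^{2(\lambda-1)/\lambda}\max_{\Delta\le T-\epsilon}\|L_{\Delta,\epsilon}-1\|_{L^\lambda(P)}^2\ge\tfrac13\log(1/\gamma).\tag{4}
$$

*(ii) Let Assumptions 2 and 3 hold, and let $\delta>0$. For all large $T$, no protocol in $\mathcal D(\alpha,\gamma)$ has delay smaller than $T^{1-s-\delta}$ in case (S), or smaller than $\{\rho(a)-\delta\}\log T$ in case (L).*

*Both parts remain true if only changes with $\Delta\ge T/2$ must be detected.*

Theorems 1 and 2 answer the two questions of the introduction. A panel of $n$ users supports logarithmic delay for $\exp\{(c_\alpha+o(1))n\}$ periods, and no longer. Within that lifetime the optimal delay is $\{\rho(a)+o(1)\}\log T$.

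Since $\rho(0)=1/R_1$, a panel just above the threshold achieves the classical delay of one stream observed without privacy. Enlarging it to any size $T^{o(1)}$ gains nothing to first order. Since $\rho(a)\ge(1-a)/R_2$, even $T^{0.99}$ users improve on one unprotected stream by only a constant factor.

The idea behind Theorem 2 is as follows. For a fixed stream, a user's contribution to the likelihood of the transcript is a bounded martingale. Its total quadratic variation is therefore bounded, and some window of length $\epsilon$ receives only an $O(\epsilon/T)$ share of it. Hölder's inequality then gives (4). For case (S), we show that the interval containing a user's likelihood ratios barely moves during a typical window. Within such an interval she can supply at most $c_\alpha$ units of information.

**Theorem 3** (Unknown laws). *In model (I) or (M), Theorem 1 holds for change points $\Delta>u$ with the e-values (3). The resulting protocols depend on neither the pre-change nor the post-change law. The false alarm bound holds uniformly over pre-change laws, which may differ between users.*

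How large $T$ must be for the delay bound in Theorem 3 depends on the laws.

### 3.3 Arbitrary temporal dependence

We now drop Assumptions 2 and 3, and allow $P$ to be any known law.

**Definition 3.** A *score* is a sequence $g=(g_t)_{t\le T}$ of functions from streams to a separable Hilbert space, such that $g_t$ is $\mathcal F_t$-measurable and $\sum_{t\le T}\|g_t(x)\|^2\le1$ for every stream $x$. For a law $Q$, put
$$
I_g(Q,t)=\sum_{l\le t}\|\mathbb E_Qg_l-\mathbb E_Pg_l\|^2.
$$

**Theorem 4.**

*(i) For every protocol in $\mathcal D(\alpha,\gamma)$ there is a score $g$ such that, for every law $Q$ and every $t\le T$,*
$$
\mathbb P_Q(\widehat t\le t)\ge1-\gamma\quad\Longrightarrow\quad n(e^\alpha-1)^2I_g(Q,t)\ge\tfrac13\log(1/\gamma).
$$

*(ii) Let $\alpha\le1$. For every score $g$ and every $\epsilon\in\mathbb N$ there is a non-interactive protocol in $\mathcal D(\alpha,\gamma)$ such that, for every $\Delta\le T-\epsilon$ and every $Q$ that agrees with $P$ on $\mathcal F_\Delta$,*
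$$
n\alpha^2I_g(Q,\Delta+\epsilon)\ge C\log(nT/\gamma)\quad\Longrightarrow\quad\mathbb P_Q(\widehat t\le\Delta+2\epsilon)\ge1-\gamma.
$$
*Here $C$ is an absolute constant.*

For any family of changes, the required panel size is thus determined up to a logarithm by an optimisation over scores. That optimisation involves one stream and no privacy mechanism. We solve it for a mean shift, where it also covers small jumps and panels much larger than $T$.

**Corollary 5.** *Let the observations be independent, changing from $N(0,1)$ to $N(\kappa,1)$ with $\kappa>0$. For $\alpha\le1$ and an integer $1\le\epsilon\le T/2$, put*
$$
\Phi=1+\frac T{\epsilon(e^{\epsilon\kappa^2}-1)}.
$$
*Delay $\epsilon$ requires $n\alpha^2\ge c\,\Phi\log(1/\gamma)$, and delay $8\epsilon$ is attainable if $n\alpha^2\ge C\Phi\log(nT/\gamma)$. Here $c,C>0$ are absolute constants.*

### 3.4 Comparison with weaker forms of privacy

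In model (I), take a set $A$ with $F(A)\ne G(A)$, and suppose that $n/\log T\to\infty$.

- Without privacy, counting the observations in $A$ in each period gives delay one, by Hoeffding's inequality.
- If the local budget is renewed in every period, the same holds with randomised response.
- With a lifetime budget and a trusted curator, the same holds by the sparse vector technique (Dwork and Roth, 2014).

Under lifetime LDP, the delay remains of order $\log T$ until $n$ reaches $T^{1-o(1)}$. This cost arises only when privacy is both local and permanent.

## 4 Examples

**Autoregressive noise.** Let the mean of a Gaussian AR(1) stream shift by $\kappa$, with coefficient $|\varphi|<1$ and innovation variance $\sigma^2$. After the first post-change step, the innovations are shifted by $(1-\varphi)\kappa$. Hence Assumption 2 holds with $R_\lambda=\lambda(1-\varphi)^2\kappa^2/(2\sigma^2)$, and
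$$
\rho(a)=\frac{2\sigma^2}{(1-\varphi)^2\kappa^2}\times\begin{cases}(1-\sqrt{a/2})^2,&a\le1/2,\\(1-a)/2,&a\ge1/2.\end{cases}
$$
The second factor is the sparse mixture boundary of Ingster (1997) and Donoho and Jin (2004), at sparsity exponent $1-a/2$. Chan (2017) found related constants for non-private changes that affect few streams. Here every stream changes, and the boundary is produced by privacy.

**Nonparametric regression.** Let the features be uniform on $[0,1]^d$, the noise be $N(0,\sigma^2)$, and the regression function change from $m_1$ to $m_2$, both 1-Lipschitz. Theorem 3 applies with
$$
\psi(\lambda)=\log\int\exp\{\lambda(\lambda-1)(m_2-m_1)^2/(2\sigma^2)\}\,dx.
$$
If $\|m_2-m_1\|_\infty=\kappa\le\min(1,\sigma)$, then $R_1\gtrsim\kappa^{2+d}/\sigma^2$, and a cone-shaped change has $R_2\lesssim\kappa^{2+d}/\sigma^2$. For each $a<1$, the worst-case value of $\rho(a)$ is therefore of order $\sigma^2\kappa^{-(2+d)}$. With one new user per period, Berrett and Yu (2021) obtained the exponent $2+2d$.

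**Tracking a proportion.** Over $m$ epochs of length $\ell$, Joseph et al. (2018) track a Bernoulli mean with error $O\{\log m\sqrt{\log(nm)/\ell}\}$ at fixed confidence. A tracker with error below $\kappa/2$ in all epochs detects a change from $\mathrm{Ber}(1/2)$ to $\mathrm{Ber}(1/2+\kappa)$ with delay $2\ell$. For fixed $\alpha$, (4) with $\lambda=2$ gives $\kappa^2\ge\log(1+cm/n)/(8\ell)$. When $n\le m^{1-\eta}$ for a fixed $\eta>0$, their error is thus optimal within a factor of order $\log m$.

## 5 Conclusions

We determined how long a panel can be monitored on a lifetime local privacy budget, and how quickly it can reveal a change. Interaction does not improve the first-order answer. For independent and Markov data, neither does knowledge of the laws.

Some questions remain. We have not determined the delay at the threshold $nc_\alpha\sim\log T$. Theorem 4 needs a known pre-change law, and we make no claim of computational efficiency. Approximate privacy and dependence between users are not treated.

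## A Proofs of main results

Write $\mathbb P=\mathbb P_P$, with expectation $\mathbb E$. Let $\mathcal H_k$ be generated by the first $k$ messages, and let $k(t)$ be the number of messages sent by the end of period $t$. The variables $U^Q_{i,k}$ are defined in Lemma 6. All limits are as $T\to\infty$ and are uniform in $\Delta$.

### Proof of Theorem 4

**Step 1: the score of a protocol.** Put $M_{i,t}(x)=U^{\delta_x}_{i,k(t)}$ and $v=(e^\alpha-1)(1-e^{-\alpha})$. Define
$$
g_t(x)=(nv)^{-1/2}\big(M_{i,t}(x)-M_{i,t-1}(x)\big)_{i=1}^n\in L^2(\mathbb P)^n.
$$
By Lemma 6, $g_t$ is $\mathcal F_t$-measurable in $x$. For each $x$, the process $M_{i,t}(x)$ is a martingale that starts at one and stays in $[e^{-\alpha},e^\alpha]$. A mean-one variable $M$ in this interval has variance at most $v$, because $\mathbb E\{(e^\alpha-M)(M-e^{-\alpha})\}\ge0$. Martingale increments are orthogonal, so $\sum_t\|g_t(x)\|^2\le1$. Thus $g$ is a score.

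**Step 2: proof of (i).** By Fubini's theorem, $\mathbb E_Pg_l=0$, and the coordinates of $(nv)^{1/2}\mathbb E_Qg_l$ are the increments of the martingales $U^Q_{i,k(l)}$. With $U_i=U^Q_{i,k(t)}$, orthogonality gives
$$
\sum_i\mathbb E(U_i-1)^2=nv\,I_g(Q,t).
$$
Now use $\mathbb EU_i=1$, $U_i\ge e^{-\alpha}$ and the inequality $z-1-\log z\le(z-1)^2/z$. On $\mathcal H_{k(t)}$ we obtain
$$
\mathrm{KL}(\mathbb P\|\mathbb P_Q)=\sum_i\mathbb E(U_i-1-\log U_i)\le e^\alpha nv\,I_g(Q,t)=n(e^\alpha-1)^2I_g(Q,t).
$$
Data processing with the event $\{\widehat t\le t\}$ bounds the left side below by $(1-2\gamma)\log\{(1-\gamma)/\gamma\}\ge\frac13\log(1/\gamma)$.

**Step 3: the protocol for (ii).** Split $\{1,\dots,T\}$ into consecutive blocks of length $\epsilon$, the last possibly shorter. Let $G_j$ be the concatenation of the $g_t$ in block $j$, and let $N=\lceil4\log(4nT/\gamma)\rceil$.

The public seed consists of independent isonormal Gaussian processes $\xi_{j,l}$, for $l\le N$. Each is realised as a Gaussian series in an orthonormal basis, set to zero where the series diverges. Define $y_j(x)\in\mathbb R^N$ by
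$$
y_{j,l}(x)=\xi_{j,l}(G_j(x))/(2\sqrt N).
$$
Let $\tilde y$ be the truncation of $(y_1,y_2,\dots)$. Each user applies Definition 1 to $\tilde y$ and sends the $N$ bits for $\tilde y_j$ at the end of block $j$. With $\bar Z_j$ the average of these vectors, the alarm is raised if
$$
\|\bar Z_j-\beta\,\mathbb E_P\tilde y_j\|>14\sqrt{N/n}.
$$
Here expectations over streams are taken with the seed fixed. By Lemma 7, the protocol is private and its false alarm probability is at most $Te^{-N}\le\gamma$.

**Step 4: truncation error.** Fix $x$ and let $A=\sum_j\|y_j(x)\|^2$. Then $4NA$ is a combination of $\chi_N^2$ variables whose weights $\|G_j(x)\|^2$ sum to at most one. Convexity gives $\mathbb E_\xi e^{NA}\le2^{N/2}$. Therefore
$$
\mathbb E_\xi\|y(x)-\tilde y(x)\|^2\le\mathbb E_\xi(A\mathbf 1\{A>1\})\le\mathbb E_\xi e^{N(A-1)}\le e^{-N/2}.
$$
By Jensen's and Markov's inequalities, for each $j$ we have $\|(\mathbb E_Q-\mathbb E_P)(y_j-\tilde y_j)\|\le n^{-1/2}$, except with probability $4ne^{-N/2}\le\gamma/4$.

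**Step 5: detection.** The terms of $I_g(Q,\Delta+\epsilon)$ with $l\le\Delta$ vanish, and the others lie in at most two blocks. Hence some block $j$, ending by time $\Delta+2\epsilon$, has
$$
\theta^2:=\|\mathbb E_QG_j-\mathbb E_PG_j\|^2\ge I_g(Q,\Delta+\epsilon)/2.
$$
The variable $\|(\mathbb E_Q-\mathbb E_P)y_j\|^2$ is distributed as $\theta^2\chi_N^2/(4N)$. It is at least $\theta^2/16$, except with probability $e^{-N/4}\le\gamma/4$. By Step 4 and Lemma 7, the alarm is raised with probability at least $1-\gamma$ provided that
$$
\beta(\theta/4-n^{-1/2})>28\sqrt{N/n}.
$$
Since $\alpha/9\le\beta\le1$, this holds when $C$ is large enough. ∎

### Proof of Theorem 2

For an integer delay $\epsilon\le T/2$, put $m=\lfloor T/(2\epsilon)\rfloor\ge T/(4\epsilon)$ and $\Delta_j=\lceil T/2\rceil+(j-1)\epsilon$ for $j\le m+1$. Only the change points $\Delta_1,\dots,\Delta_m$ are used.

**Step 1: proof of (i).** Take $g$ from Theorem 4(i), and let $G_j=(g_t)_{\Delta_j<t\le\Delta_{j+1}}$. Since $\sum_j\|G_j\|^2\le1$, some $j$ has $\mathbb E_P\|G_j\|^2\le1/m$. Let $L=L_{\Delta_j,\epsilon}$ and $\lambda'=\lambda/(\lambda-1)\ge2$. As $\|G_j\|\le1$, Hölder's inequality gives
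$$
I_g(Q_{\Delta_j},\Delta_{j+1})^{1/2}=\|\mathbb E_P\{(L-1)G_j\}\|\le\|L-1\|_{L^\lambda(P)}\,m^{-1/\lambda'}.
$$
Theorem 4(i) now gives (4).

**Step 2: case (L).** Let $0<r<\rho(a)$, and choose $\lambda\in(1,2]$ with $r\psi(\lambda)<\lambda-1-a\lambda/2$. For $\epsilon=\lfloor r\log T\rfloor$, Assumption 2 gives
$$
\|L_{\Delta,\epsilon}-1\|_{L^\lambda(P)}\le2\|L_{\Delta,\epsilon}\|_{L^\lambda(P)}=T^{r\psi(\lambda)/\lambda+o(1)}.
$$
The left side of (4) is then at most $T^{a+2\{r\psi(\lambda)-\lambda+1\}/\lambda+o(1)}$, which tends to zero. So this delay is unattainable for large $T$.

**Step 3: case (S), choosing a window.** We may assume $s+\delta<1$. Suppose that $\epsilon=\lfloor T^{1-s-\delta}\rfloor$ is attained along a subsequence, and put $s'=s+\delta/2$.

Write $k_j=k(\Delta_j)$, $U^j_{i,k}=U_{i,k}^{Q_{\Delta_j}}$ and $\Gamma_k^j=\prod_iU_{i,k}^j$. By Lemma 6, $U^j_{i,k_j}=1$. Let $\sigma_j$ be the first $k\ge k_j$ with $\Gamma_k^j>T^{s'}$, capped at $k_{j+1}$. Each message changes at most one factor, so $\Gamma^j_{\sigma_j}\le e^{2\alpha}T^{s'}$.

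Put $H_{i,k}=\max\{1,U^1_{i,k},\dots,U^m_{i,k}\}$. This is a submartingale with values in $[1,e^\alpha]$, and Lemma 6 gives
$$
e^{-\alpha}H_{i,k}\le U^j_{i,k}\le H_{i,k}.\tag{5}
$$
The stopping times satisfy $k_1\le\sigma_1\le k_2\le\sigma_2\le\cdots$. Optional sampling for the positive submartingales $H_i$ and $H_i^2$ yields
$$
\sum_j\mathbb E(H_{i,\sigma_j}-H_{i,k_j})^2\le\sum_j\mathbb E(H_{i,\sigma_j}^2-H_{i,k_j}^2)\le e^{2\alpha}.
$$
Fix $\eta\in(0,1/2)$, and define
$$
A_j=\{\Delta_j<\widehat t\le\Delta_{j+1}\},\qquad B_j=\{\max_i|H_{i,\sigma_j}-H_{i,k_j}|>\eta\}.
$$
Then $\sum_j\{\mathbb P(A_j)+\mathbb P(B_j)\}\le1+ne^{2\alpha}/\eta^2$. Since $m\ge T^{s+\delta}/4$ and $n=O(\log T)$, we may choose $j$ so that
$$
T^{s'}\{\mathbb P(A_j)+\mathbb P(B_j)\}\to0.\tag{6}
$$

**Step 4: case (S), bounding the evidence.** Let $J_i=[e^{-\alpha}(H_{i,k_j}-\eta),\,H_{i,k_j}+\eta]$. This interval is $\mathcal H_{k_j}$-measurable and has length at least $1-e^{-\alpha}$. The logarithm of the ratio of its endpoints is $\alpha+O(\eta)$. By (5), it contains $U^j_{i,\sigma_j}$ on $B_j^c$.

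For $\theta>0$, let $\phi_i$ be the affine function that equals $z^{1+\theta}$ at the endpoints of $J_i$. By convexity, $z^{1+\theta}\le\phi_i(z)$ on $J_i$. We also have $z^{1+\theta}=z+\theta z\log z+O(\theta^2)$ at the endpoints. Hence, for small $\theta$, the function $\phi_i$ is nonnegative on $[e^{-\alpha},e^\alpha]$, and Lemma 8 gives
$$
\phi_i(1)\le1+\theta\{c_\alpha+O(\eta+\theta)\}.
$$
The implied constants depend only on $\alpha$.

By Lemma 6 and optional sampling, every subproduct of the $U^j_{i,\sigma_j}$ has conditional mean one given $\mathcal H_{k_j}$. Write $\Gamma=\Gamma^j_{\sigma_j}$. Expanding the product of the affine functions gives
$$
\mathbb E(\Gamma^{1+\theta}\mathbf 1_{B_j^c})\le\mathbb E\prod_i\phi_i(U^j_{i,\sigma_j})=\mathbb E\prod_i\phi_i(1)\le\exp[n\theta\{c_\alpha+O(\eta+\theta)\}].
$$
For small fixed $\eta$ and $\theta$, this is $o(T^{\theta s'})$.

The event $B_j$ belongs to $\mathcal H_{\sigma_j}$, and $\sigma_j=k_{j+1}$ on $\{\Gamma\le T^{s'}\}$. Split $A_j$ according to whether $\Gamma\le T^{s'}$ and, if not, whether $B_j$ occurs. Changing measure gives
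$$
\mathbb P_{Q_{\Delta_j}}(A_j)\le T^{s'}\mathbb P(A_j)+e^{2\alpha}T^{s'}\mathbb P(B_j)+T^{-\theta s'}\mathbb E(\Gamma^{1+\theta}\mathbf 1_{B_j^c}).
$$
By (6), the right side tends to zero. But the false alarm and delay requirements make the left side at least $1-2\gamma$, a contradiction. ∎

### Proof of Theorem 1

**Step 1: the e-values.** Each summand in (2) has $P$-mean one, so $\mathbb E_PE_t\le1$. Let $r>\rho(a)$ and $w=\lceil r\log T\rceil$, where we set $a=0$ in case (S). Take $\lambda$ from Lemma 9. Keeping only the summand $\nu=\Delta$ shows that (8) holds. Lemma 9 therefore gives
$$
\begin{aligned}
&Q_\Delta(E_{\Delta+w}\ge T\log T)\to1&&\text{if }a=0,\\
&P\{\mathbb E_{Q_\Delta}(S_{\Delta+w}\mid\mathcal F_\Delta)\ge T^{-h}\}\to1\ \text{ for some }h<a/2&&\text{if }a>0.
\end{aligned}\tag{7}
$$
When $a=0$, the single choice $\lambda=1$ serves for every $r>\rho(0)$. The remaining steps use no other property of the e-values.

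**Step 2: Algorithm 2, for $a>0$.** Take $r=\rho(a)+\delta/2$. Under $P$, each bit has mean at most $\mathbb E_PS_t\le T^{-1/2}$. Hoeffding's inequality and a union bound show that the false alarm probability is at most $\gamma$.

Since $\mathbb E_P\sum_{t\le\Delta}S_t^2\le1$, the event $\{\sum_{t\le\Delta}S_t^2\le4\}\in\mathcal F_\Delta$ has probability at least $3/4$. On this event there is no truncation up to time $\Delta+W$. By (7), the mean of a bit at time $\Delta+w$ under $Q_\Delta$ is eventually at least
$$
\frac{\beta T^{-h}}{2\sqrt{W+4}}=T^{-h-o(1)}.
$$
The alarm threshold is $T^{-a/2+o(1)}$, so this mean eventually exceeds twice the threshold. Hoeffding's inequality gives an alarm by time $\Delta+w$ with probability at least $1-\gamma$.

**Step 3: the local stopping times, for $a=0$.** Let $w_0=\log T/R_1$. For small $\eta>0$, let $w_-=\lfloor w_0-\eta\log T\rfloor$ and $w_+=\lceil w_0+\eta\log T\rceil$.

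By (7), $Q_\Delta(\tau\le\Delta+w_+)\to1$. By Markov's inequality, $Q_\Delta(\tau\le\Delta)\le P(\tau\le T)\le1/\log T$. A change of measure gives
$$
Q_\Delta(\Delta<\tau\le\Delta+w_-)\le Q_\Delta(L_{\Delta,w_-}>T^{1-\eta R_1/2})+\frac{T^{1-\eta R_1/2}\,w_-}{T\log T}.
$$
This tends to zero by (9) with $\lambda=1$. Thus $\tau\in(\Delta+w_-,\Delta+w_+]$ with probability tending to one.

**Step 4: Algorithm 1.** In case (L), take $b=\lceil(\delta/3)\log T\rceil$. In case (S), assume $\delta<s$ and take $b=\lceil T^{1-s+\delta/2}\rceil$. In either case there are $O(T^{s'})$ reporting times, for some $s'<\liminf nc_\alpha/\log T$.

By Lemma 8, we can fix $p_*<p_1$ such that
$$
\liminf\,n\,\mathrm{KL}\{\mathrm{Ber}(p_*)\|\mathrm{Ber}(p_0)\}/\log T>s'.
$$
Under $P$, the bits at a given reporting time are independent, with means at most $p_0+1/\log T$. Chernoff's bound and a union bound show that the false alarm probability tends to zero.

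Choose $\eta$ so small that $(w_+-w_-)/b\le\gamma/2$ for large $T$. With probability at least $1-\gamma/2$, no reporting time lies in $(\Delta+w_-,\Delta+w_+)$. In that case, Step 3 shows that each user votes at the first reporting time $t_*\ge\Delta+w_+$ with probability tending to one. The bits at $t_*$ are independent with mean $p_1-o(1)$, so the alarm is raised by $t_*$ with probability tending to one. Finally, $t_*\le\Delta+w_0+2b$, which gives both stated delays. ∎

### Proof of Theorem 3

**Step 1: validity.** Under $P$, the cell labels for any $\Pi_k$ form a Markov chain. Call its transition matrix $\mathsf p$. The denominator $\mathrm{ML}_k(\nu-u,t)$ in (3) is at least the likelihood under $\mathsf p$.

Consider paths of a given length at most $u$ from a given starting cell. Paths with the same transition counts share a maximising matrix, so their maximised likelihoods sum to at most one. There are at most $(u+1)^{|\Pi_k|^2}$ count matrices. Applying this first to $(\nu,t]$ and then to $(\nu-u,\nu]$ shows that each ratio in (3) has mean at most $(u+1)^{2|\Pi_k|^2}$. Hence $\mathbb E_PE_t\le1$.

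The false alarm arguments in the proof of Theorem 1 use only this bound and independence between users. This proves the last claim of the theorem.

**Step 2: reduction to one partition.** It remains to verify (7) for every $r>\rho(a)$. In model (I), the Rényi divergences of the quantised laws increase to $R_\lambda$, by martingale convergence. By Dini's theorem, the convergence is uniform on $[1,2]$. We may thus fix $k$ such that the quantised stream also has $\rho(a)<r$. In model (M), quantisation changes nothing.

For the rest of the proof, $L$, $\psi$, $\mathsf p$ and $\mathsf q$ refer to this quantised stream. Cells of pre-change probability zero are discarded, so $\mathsf p$ has positive entries. Take $\lambda$ from Lemma 9.

**Step 3: verifying (8).** Let $\widehat{\mathsf m}$ be the matrix of transition frequencies on $(\Delta-u,\Delta+w]$. It attains $\mathrm{ML}_k(\Delta-u,\Delta+w)$. Since $w/u\to0$, the law of large numbers gives events in $\mathcal F_\Delta$, of probability tending to one, on which $\widehat{\mathsf m}=\{1+o(1)\}\mathsf p$ entrywise, whatever the later labels are.

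Let $f$ be a positive right eigenvector of the matrix $(\mathsf q(x,y)^\lambda\mathsf p(x,y)^{1-\lambda})$, with eigenvalue $e^{\psi(\lambda)}$. In model (I), take $f=1$. Then
$$
\mathsf r(x,y)=\mathsf q(x,y)^\lambda\,\mathsf p(x,y)^{1-\lambda}e^{-\psi(\lambda)}f(y)/f(x)
$$
is a transition matrix. On the events above,
$$
\frac{\mathrm{ML}_k(\Delta-u,\Delta)\,\mathrm{ML}_k(\Delta,\Delta+w)}{\mathrm{ML}_k(\Delta-u,\Delta+w)}\ge\prod_{\Delta<l\le\Delta+w}\frac{\mathsf r(V_{l-1},V_l)}{\widehat{\mathsf m}(V_{l-1},V_l)}\ge e^{-o(w)}L_{\Delta,w}^\lambda e^{-w\psi(\lambda)}.
$$
The weight of this term in (3) is $T^{-o(1)}$, so (8) holds. The law of the future labels given $\mathcal F_\Delta$ depends only on the past labels. Lemma 9 therefore gives (7), and Steps 2–4 of the proof of Theorem 1 apply. The inputs chosen in those steps do not depend on the laws. ∎

### Proof of Corollary 5

Every score has $I_g\le4$, and $\|L_{\Delta,\epsilon}-1\|^2_{L^2(P)}=e^{\epsilon\kappa^2}-1$. Necessity follows from Theorem 4(i) and (4).

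For sufficiency, form $m=\lfloor T/(2\epsilon)\rfloor$ consecutive blocks of length $2\epsilon$. Put $\mu=\kappa\sqrt{2\epsilon}$, and let $q\le e^{-\epsilon\kappa^2}$ be the probability that a standard normal variable exceeds $\mu$. Let $\zeta_j+q$ be the indicator that the standardised sum of block $j$ exceeds $\mu$, and put $B=2mq+2$. Define $g_t$ to be
$$
B^{-1/2}\,\zeta_j\,\mathbf 1\Big\{\sum_{l<j}\zeta_l^2\le B-1\Big\}
$$
at the end of block $j$, and zero at other times. This is a score with $P$-mean zero.

The first block wholly after $\Delta$ ends by time $\Delta+4\epsilon$. The pre-change blocks contribute at most $2mq$ to the sum of squares with probability at least $1/2$. A block straddling $\Delta$ contributes at most one. Hence
$$
I_g(Q_\Delta,\Delta+4\epsilon)\ge\frac{(1/2-q)^2}{4B}\gtrsim\frac{\min(1,\epsilon\kappa^2)}{1+me^{-\epsilon\kappa^2}}\gtrsim\frac1\Phi.
$$
Apply Theorem 4(ii) with $4\epsilon$ in place of $\epsilon$. ∎

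## B Auxiliary lemmas

**Lemma 6** (Likelihood ratios). *For a lifetime $\alpha$-LDP protocol there are $\mathcal H_k$-measurable variables $U_{i,k}^Q$, indexed by stream laws $Q$, with the following properties under $\mathbb P$.*

1. *If the users in a set $S$ have law $Q$ and the others have law $P$, the transcript has density $\prod_{i\in S}U^Q_{i,k}$ on $\mathcal H_k$. In particular, this product is a martingale started at one.*
2. *We have $U^P_{i,k}=1$ and $U^Q_{i,k}=\int U^{\delta_x}_{i,k}\,Q(dx)$. The integrand is jointly measurable, and is $\mathcal F_t$-measurable in $x$ when $k\le k(t)$.*
3. *The process $U^Q_{i,k}$ changes only when user $i$ speaks. For any $Q$ and $Q'$, we have $U^Q_{i,k}\le e^\alpha U^{Q'}_{i,k}$ almost surely.*

*Proof.* Group the conditional densities of the first $k$ messages by sender. Their product has the form $q_{0,k}(z)\prod_iq_{i,k}(z,x_i)$. Set
$$
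U^Q_{i,k}=\int q_{i,k}(Z,x)\,Q(dx)\Big/\int q_{i,k}(Z,x)\,P(dx).
$$
By (1), all transcript laws are mutually absolutely continuous. Integrating over the independent streams gives property 1. Property 2 and the first part of property 3 follow from the definition. For the last claim, integrate (1) with user $i$ having law $Q$ on one side and $Q'$ on the other, and the other users having law $P$. ∎

**Lemma 7** (Graded mechanism). *Definition 1 is well defined and $\alpha$-private, and its $k$th bit has mean $\beta y_k$. If $n$ users apply it independently to independent inputs, the average $\bar Z$ of any $N$ specified bits satisfies $\|\bar Z-\mathbb E\bar Z\|\le14\sqrt{N/n}$ with probability at least $1-e^{-N}$.*

*Proof.* Let $\mathbb E_0$ denote expectation under uniform signs, under which $\Lambda_k$ is a martingale. If $\pi_l\ge1/2$ for all $l<k$, then
$$
\mathbb E_0(\Lambda_{k-1}-1)^2=\sum_{l<k}\beta^2y_l^2/\pi_l\le2\beta^2.
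$$
Chebyshev's inequality gives $\pi_k\ge1/2$, so this bound holds for all $k$ by induction.

Each increment is therefore at most $2\beta$ in absolute value, and $|\Lambda_k-1|\le4\beta<1$. The first $k$ bits have law $2^{-k}\Lambda_k$, and $(1+4\beta)/(1-4\beta)=e^\alpha$. This proves privacy. The mean of the $k$th bit is $\mathbb E_0(\Lambda_kz_k)=\beta y_k$.

A user's vector $Z$ of $N$ bits has density at most two relative to a uniform sign vector $z$. Let $Z'$ and $z'$ be independent copies. For $\theta\in\mathbb R^N$, each even moment of $\langle\theta,Z-Z'\rangle$ is at most that of $\langle2\theta,z-z'\rangle$, and the odd moments vanish. By Jensen's inequality,
$$
\mathbb Ee^{\langle\theta,Z-\mathbb EZ\rangle}\le e^{4\|\theta\|^2}.
$$
Chernoff's bound over a $1/2$-net of the unit sphere, of size at most $5^N$, bounds the failure probability by $5^Ne^{-49N/16}\le e^{-N}$. ∎

**Lemma 8.** *For any $\ell>0$, the affine function that equals $z\log z$ at $\ell$ and $e^\alpha\ell$ is at most $c_\alpha$ at $z=1$. Moreover, $\mathrm{KL}\{\mathrm{Ber}(p_1)\|\mathrm{Ber}(p_0)\}=c_\alpha$.*

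*Proof.* The value at one is $\log\ell+(1-\ell)/\ell_\alpha$. It is maximised at $\ell=\ell_\alpha$, where it equals $c_\alpha$. The likelihood ratio of the two Bernoulli laws takes the values $\ell_\alpha$ and $e^\alpha\ell_\alpha$ and has mean one, so their divergence equals this maximum. ∎

The last lemma uses exponential tilting, as in the Gärtner–Ellis theorem (Dembo and Zeitouni, 1998).

**Lemma 9.** *Let Assumption 2 hold, and let $a\in[0,1]$, $r>\rho(a)$ and $w=\lceil r\log T\rceil$. There is $\lambda\in[1,2]$, equal to one if $a=0$, such that (7) holds whenever*
$$
E_{\Delta+w}\ge T^{-o(1)}L_{\Delta,w}^\lambda e^{-w\psi(\lambda)}\tag{8}
$$
*almost surely on events in $\mathcal F_\Delta$ whose probability tends to one.*

*Proof.* Write $L=L_{\Delta,w}$. For $\lambda\in[1,2]$, let $P_\lambda$ have density $L^\lambda/\mathbb E_P(L^\lambda\mid\mathcal F_\Delta)$ with respect to $P$. For $\eta>0$, let $A=\{|w^{-1}\log L-\psi'(\lambda)|\le\eta\}$. Markov's inequality applied to $L^{\pm\theta}$ gives
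$$
P_\lambda(A^c\mid\mathcal F_\Delta)\le\sum_\pm\exp\big[w\{\psi(\lambda\pm\theta)-\psi(\lambda)\mp\theta\psi'(\lambda)-\theta\eta+o(1)\}\big]\to0\tag{9}
$$
uniformly as $w\to\infty$, for small fixed $\theta>0$. If $a=0$, then $r\psi'(1)>1$ and $P_1=Q_\Delta$, so (8) and (9) prove the claim.

Now let $a>0$, and let $\lambda$ maximise $H(\lambda)=\{\lambda-1-r\psi(\lambda)\}/\lambda$ on $[1,2]$. Since $r>\rho(a)$ and $H(1)=0$, we have $H(\lambda)<a/2$. Put $\zeta=r\{\lambda\psi'(\lambda)-\psi(\lambda)\}$, so that $H'(\lambda)=(1-\zeta)/\lambda^2$. At the maximiser, either $\zeta=1$, or $\lambda=1$ and $\zeta\ge1$, or $\lambda=2$ and $\zeta\le1$. In all three cases,
$$
r\{(\lambda-1)\psi'(\lambda)-\psi(\lambda)\}+\tfrac12(1-\zeta)_+=H(\lambda).\tag{10}
$$

On $A$ we have $dQ_\Delta/dP_\lambda=L^{1-\lambda}\,\mathbb E_P(L^\lambda\mid\mathcal F_\Delta)$. By (9),
$$
Q_\Delta(A\mid\mathcal F_\Delta)\ge T^{-r\{(\lambda-1)\psi'(\lambda)-\psi(\lambda)\}-r\eta-o(1)}.
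$$
When $A$ and (8) both hold, we also have $S_{\Delta+w}\ge T^{-(1-\zeta)_+/2-r\eta-o(1)}$. Multiplying these bounds and using (10) gives
$$
\mathbb E_{Q_\Delta}(S_{\Delta+w}\mid\mathcal F_\Delta)\ge T^{-H(\lambda)-2r\eta-o(1)}
$$
on the events where (8) holds. Taking $\eta$ small proves (7). ∎
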